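\documentclass[a4paper,11pt]{amsproc}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prob}{Problem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{\bf Remark}
\newtheorem{nota}[thm]{\bf}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Div}{\operatorname{Div}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\Gamma}
\newcommand{\hG}{\widehat{\Gamma}}
\newcommand{\ov}{\overline}
\newcommand{\e}{\epsilon}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\begin{document}
\title{Analytic and combinatorial Brill-Noether existence.}
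\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The existence of divisors of degree $d$ and rank at least $r$ on a finite graph $\G$ of genus $g$ is studied. When the Brill-Noether number $\rho^r_d(g)$ is non-negative, such a divisor is shown to exist on a uniform refinement of $\G$, by a short argument using neither the Kempf-Kleiman-Laksov theorem nor the Specialization Lemma. It is shown to exist on $\G$ itself when $\rho^r_d(g)$ is at least an explicit invariant $\delta(\G)$. Existence on every $\G$ whenever $\rho^r_d(g)\geq 0$, which is the statement given by Caporaso, is not proved here; its published proof has a known gap. The method is to minimize a sum of eigenvalues over the Jacobian of a Riemann surface.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A theorem of Kempf \cite{kempf} and Kleiman-Laksov \cite{KL} provides every smooth projective curve of genus $g$ with a divisor of degree $d$ and rank at least $r$, as soon as
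$$\rho^r_d(g):=g-(r+1)(g-d+r)\geq 0.$$
Baker conjectured the same for finite graphs \cite[Conj. 3.9 (1)]{baker}, and this is the statement of Caporaso's main theorem, \cite[Thm. 6.3]{cap}.

The proof in \cite{cap} has a gap, found by S. Payne and reported in \cite[Rem. 4.8 and footnote 5]{BJ}; see also \cite[Sect. 4.1]{CM}. It requires the closure of the relative Brill-Noether variety in the Picard scheme to meet the special fiber, whereas properness gives a limit only in the compactified Picard scheme. Without this step the argument yields a divisor on a uniform refinement of the graph, which is Baker's theorem \cite[Thm. 3.12]{baker}. The two statements differ, because refining a graph can lower its gonality \cite{DSW}. The conjecture is known in genus at most $5$ \cite{AR} and for some families, such as cactus graphs \cite{phan}. To our knowledge it is open in general, even for $r=1$; a recent account is in \cite{man}.

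\emph{We do not close this gap, so this paper falls short of \cite[Thm. 6.3]{cap} as stated.} We prove two results. Theorem~\ref{ref} is the statement on refinements, for all graphs and all $r$ and $d$ with $\rho^r_d(g)\geq 0$; here only the proof is new. Theorem~\ref{noref}, which appears to be new, dispenses with the refinement when $\rho^r_d(g)\geq\delta(\G)$, where $\delta(\G)$ is the least total genus left after deleting one vertex from each block of $\G$. In particular the full statement holds when each block has a vertex lying on all of its cycles.

The simplification concerns what lies under the proof. The arguments of \cite{baker}, \cite{cap} and \cite{CM} rest on the theorem of Kempf and Kleiman-Laksov, classically obtained from the Porteous formula and a computation of Chern classes. They also need regular smoothings of nodal curves, their behavior under ramified base change, and the Specialization Lemma. The combinatorial proof of Draisma and Vargas \cite{DV} is long and treats only $r=1$. We use textbook facts on compact Riemann surfaces, one Taylor expansion to second order, and Montel's theorem. The Brill-Noether number enters only once, when we count equations and unknowns in a linear system.

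Several ideas are borrowed. Passing from curves to graphs by degeneration is due to Baker, and Proposition~\ref{limit} is an analytic form of his lemma. That existence of special divisors follows from positivity is due to Fulton and Lazarsfeld \cite{FL}. We exploit positivity by differentiating twice at a minimum, a device familiar from Griffiths' work on positive bundles \cite{griffiths}. Daskalopoulos and Wentworth \cite{DW} obtained existence results for vector bundles by minimizing a different functional, that of Yang-Mills-Higgs. Lemma~\ref{vertices} is a case of a theorem of Luo \cite{luo} and Hladk\'y-Kr\'al'-Norine \cite{HKN}, and Lemma~\ref{rational} is a variant of \cite[Sect. 3]{DSW}; we include proofs of both.

Sections~\ref{ansec} and~\ref{grsec} collect the analytic and combinatorial background. Section~\ref{surfsec} produces special divisors on a Riemann surface, and Section~\ref{limsec} carries them to the graph. In Section~\ref{BNsec} we deduce the two theorems, and show by an example what stands between them and the conjecture.

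\section{Analytic preliminaries}
\label{ansec}

In this section $X$ is a compact connected Riemann surface of genus $g$, and $A$ is a divisor of degree $d$ on $X$. All the facts recalled are standard; see \cite[Ch. 0 and 2]{GH}.

\begin{nota}{\it Characters.}
A character is a homomorphism $\chi:H_1(X,\Z)\to U(1)$; the characters form a compact torus. Let $H^0(A,\chi)$ be the vector space of multivalued meromorphic functions $s$ with $\dv(s)+A\geq0$ which get multiplied by $\chi(\gamma)$ when continued along a loop $\gamma$. Note that $|s|$ is single-valued. For $E$ effective, the subspace $H^0(A-E,\chi)$ has codimension at most $\deg E$.

Let $\ov\Omega$ be the space of antiholomorphic $1$-forms, of complex dimension $g$. For $\alpha\in\ov\Omega$ set
$$\chi_\alpha(\gamma):=\exp\int_\gamma(\alpha-\ov\alpha).$$
Every imaginary harmonic $1$-form is $\alpha-\ov\alpha$ for a unique $\alpha$. So, by the Hodge theorem, $\alpha\mapsto\chi_\alpha$ is the universal covering of the torus of characters.
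\end{nota}

\begin{nota}{\it Twisted Cauchy-Riemann operators.}
Consider the operator
$$T_\alpha:=\ov\partial+\alpha$$
from smooth sections of $\mathcal O(A)$ to smooth $(0,1)$-forms with values in $\mathcal O(A)$. The multivalued function $u_\alpha:=\exp\int(\alpha-\ov\alpha)$ has modulus $1$, and $T_\alpha s=u_\alpha^{-1}\ov\partial(u_\alpha s)$. Hence
$$\ker T_\alpha\cong H^0(A,\chi_\alpha),$$
and $T_\alpha$ is the $\ov\partial$-operator of a holomorphic line bundle of degree $d$. The Riemann-Roch theorem reads
\begin{equation}
\label{RR}
\dim\ker T_\alpha-\dim\operatorname{coker}T_\alpha=d+1-g.
\end{equation}
\end{nota}

\begin{nota}{\it Small eigenvalues.}
\label{eigen}
Fix Hermitian metrics on $X$ and $\mathcal O(A)$, and use the associated $L^2$-norms. The operator $T_\alpha^*T_\alpha$ has an orthonormal basis of smooth eigensections, with eigenvalues $0\leq\lambda_1\leq\lambda_2\leq\cdots$. Fix an integer $a\geq1$ and put $\mu(\alpha):=\lambda_1+\dots+\lambda_a$. Thus $\mu(\alpha)=0$ exactly when $\dim H^0(A,\chi_\alpha)\geq a$. By the variational principle for eigenvalues,
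\begin{equation}
\label{var}
\mu(\alpha)=\min_S\|T_\alpha|_S\|^2 ,
\end{equation}
where $S$ runs over the $a$-dimensional spaces of smooth sections and $\|T_\alpha|_S\|^2:=\sum\|T_\alpha s_i\|^2$ for an orthonormal basis $(s_i)$ of $S$. For an arbitrary basis this number is $\tr(G^{-1}H)$, where $G$ is the Gram matrix of the basis and $H$ is that of its image.

By (\ref{var}), the function $\sqrt\mu$ is Lipschitz on $\ov\Omega$. If $\chi_\alpha=\chi_\beta$, then $u_{\alpha-\beta}$ is single-valued and makes $T_\alpha$ and $T_\beta$ unitarily equivalent. So $\mu$ is a continuous function on the torus of characters.
\end{nota}

\section{Divisors and $1$-forms on graphs}
\label{grsec}

Graphs are finite and connected, have at least one edge, and may have multiple edges. They have no loops, except in \ref{loops} and in Section~\ref{BNsec}. The genus $g(\G)$ is the first Betti number. Throughout, $r\geq0$.

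\begin{nota}{\it Divisors and rank.}
An oriented edge $e$ goes from $e^-$ to $e^+$, and $\ov e$ is its reverse. A {\it $1$-form} is a real function $x$ on oriented edges with $x(\ov e)=-x(e)$. For an oriented cycle $C$ (with no repeated vertex or edge) put $x(C):=\sum_{e\in C}x(e)$. A function $h:V(\G)\to\R$ has the gradient $\nabla h(e):=h(e^+)-h(e^-)$.

The group $\Div(\G)$ is free abelian on $V(\G)$, and $D(v)$ is the coefficient of $v$ in $D$. To a $1$-form $x$ we attach the divisor $\fl x$ given by
$$\fl x(v):=\sum_{e^-=v}\fl{x(e)}.$$
On integer-valued $1$-forms this operation is additive and gives divisors of degree $0$. The principal divisors are the $\dv f:=\fl{\nabla f}$ with $f:V(\G)\to\Z$. We write $D\sim D'$ if $D-D'$ is principal, and $|D|$ for the set of effective divisors equivalent to $D$. Following \cite{BN}, $D$ has {\it rank at least $r$} if $|D-E|\neq\emptyset$ for all effective $E$ of degree $r$.
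\end{nota}

\begin{defi}
\label{pair}
Let $D\in\Div(\G)$ and let $x$ be a $1$-form. The pair $(D,x)$ has {\it rank at least $r$} if for every effective $E\in\Div(\G)$ of degree $r$ there is $h:V(\G)\to\R$ such that
\begin{equation}
\label{eff}
D-E+\fl{x+\nabla h}\geq0.
\end{equation}
\end{defi}

\begin{nota}{\it Refinements.}
Let $\G^{(n)}$ be the graph in which each edge of $\G$ is replaced by a path with $n$ interior vertices. We view $\Div(\G)$ inside $\Div(\G^{(n)})$.
\end{nota}

\begin{lemma}
\label{vertices}
Let $D\in\Div(\G^{(n)})$. If $|D-E|\neq\emptyset$ for every effective $E\in\Div(\G)$ of degree $r$, then $D$ has rank at least $r$.
\end{lemma}

\begin{proof}
Let $p$ be a new vertex. We show that if $|D-v|\neq\emptyset$ for all $v\in V(\G)$, then $|D-p|\neq\emptyset$. The lemma follows by applying this to divisors $D-E'$ with $\deg E'=r-1$, moving the points of $E$ off $V(\G)$ one at a time.

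The set $R(D):=\{f: D+\dv f\geq0\}$ is non-empty, finite up to constants, and closed under pointwise maxima. Among its members vanishing at $p$ take one, $f_0$, with the largest sum of values, and replace $D$ by $D+\dv f_0$. Now $D\geq0$, and every $f\in R(D)$ attains its maximum at $p$, since otherwise $\max(f-f(p),0)$ would have positive sum.

Suppose $D(p)=0$. The vertex $p$ cuts its edge of $\G$ into two closed paths. If both meet the support of $D$, at $p_1$ and $p_2$, then $p_1\neq p_2$. The function equal to $-1$ strictly between $p_1$ and $p_2$, and to $0$ elsewhere, then lies in $R(D)$ and is not maximal at $p$. So $D$ vanishes on one of the two paths, say the one ending at $v\in V(\G)$.

Choose $f$ with $D+\dv f\geq v$. At a vertex where $f$ is maximal and $D$ vanishes, $\dv f$ is both $\leq 0$ and $\geq0$, so $f$ is maximal at all neighbors too. Walking from $p$ to $v$ we find $(D+\dv f)(v)=0$, a contradiction.
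\end{proof}

\begin{lemma}
\label{rational}
If $(D,x)$ has rank at least $r$, then some $\G^{(n)}$ has a divisor of degree $\deg D$ and rank at least $r$.
\end{lemma}

\begin{proof}
For each of the finitely many $E$ choose $h_E$ as in (\ref{eff}), and fix the integers $k_E(e):=\fl{x(e)+\nabla h_E(e)}$. The inequalities $x(e)+\nabla h_E(e)\geq k_E(e)$, in the unknowns $x$ and $h_E$, have integer coefficients and a real solution, hence a rational one. So we may assume that $x$ and all the $h_E$ take values in $\frac1N\Z$. Put $n=N-1$.

An oriented edge $e$ becomes a path $e_0,\dots,e_n$ in $\G^{(n)}$. For a $1$-form $y$ on $\G$ with values in $\frac1N\Z$, set
$$y'(e_j):=\fl{y(e)+j/N}.$$
This is an integer-valued $1$-form on $\G^{(n)}$, because $\fl{-q+n/N}=-\fl q$ for $q\in\frac1N\Z$. It satisfies $\sum_jy'(e_j)=Ny(e)$. The divisor $\fl{y'}$ agrees with $\fl y$ on $V(\G)$, and at a new vertex its coefficient is $y'(e_j)-y'(e_{j-1})\geq0$. Hence $\fl{y'}\geq\fl y$.

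Let $D':=D+\fl{x'}$, a divisor of degree $\deg D$. Given $E$, put $y=x+\nabla h_E$. The sum of $y'-x'$ along the path $e$ is $N\nabla h_E(e)$, so $y'-x'=\nabla f$ for an integer-valued $f$ extending $Nh_E$. Therefore
$$D'-E+\dv f=D-E+\fl{y'}\geq D-E+\fl y\geq0,$$
and Lemma~\ref{vertices} applies.
\end{proof}

\begin{nota}{\it Loops.}
\label{loops}
If $\G$ has loops, let $\hG$ be obtained by inserting one vertex in each of them. As in \cite[Sect. 5]{cap}, the rank of a divisor on $\G$ is by definition its rank on $\hG$.
\end{nota}

\begin{lemma}
\label{looplemma}
If $\hG$ has a divisor of degree $d$ and rank at least $r$, so does $\G$.
\end{lemma}

\begin{proof}
Let $m$ be the vertex inserted in a loop at $v$, and let $\pi$ be the endomorphism of $\Div(\hG)$ sending $m$ to $v$ and fixing the other vertices. It suffices to show that if $D$ has rank at least $r$, so does $\pi D$. Note that $2m\sim2v$, that principal divisors have even coefficient at $m$, and that $\pi(\dv f)$ is principal (reset $f(m)$ to $f(v)$).

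If $D(m)$ is even, then $\pi D\sim D$. Otherwise let $E$ be effective of degree $r$, and take $F\in|D-\pi E|$. Then $F(m)$ is odd, so $\pi F\geq v$. According to the parity of $E(m)$, the divisor $\pi D-E$ is equivalent to $\pi F$ or to $\pi F-v+m$, and both are effective.
\end{proof}

\section{Special divisors by minimization}
\label{surfsec}

For $k=0$ the next statement is the classical existence theorem over $\C$. The case $k>0$ costs nothing more, and will be needed only for Theorem~\ref{noref}.

\begin{prop}
\label{surface}
Let $A$ be a divisor of degree $d$ on a compact Riemann surface $X$ of genus $g$. Let $\gamma_1,\dots,\gamma_k\in H_1(X,\Z)$, with $0\leq k\leq\rho^r_d(g)$. Then there is a character $\chi$, trivial on every $\gamma_j$, such that $\dim H^0(A,\chi)\geq r+1$.
\end{prop}

\begin{proof}
Put $a=r+1$ and $b=g-d+r$, so that $g-k\geq ab$. The characters trivial on all the $\gamma_j$ form a compact group, on which the function $\mu$ of \ref{eigen} has a minimum, say at $\chi_\beta$. Suppose $\mu(\beta)>0$.

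Write $T=T_\beta$. Let $s_1,\dots,s_a$ be orthonormal eigensections of $T^*T$ for $\lambda_1,\dots,\lambda_a$, and let $P$ be the space of smooth sections orthogonal to them. Since $\lambda_a>0$, the operator $T$ is injective on $P$. As $P$ has codimension $a$, formula (\ref{RR}) shows that $T(P)$ has codimension $a-(d+1-g)=b$.

Let $V\subset\ov\Omega$ be the subspace where $\int_{\gamma_j}\alpha=0$ for all $j$. Its complex dimension is at least $ab$. The conditions
$$\alpha s_i-\kappa Ts_i\in T(P),\qquad i=1,\dots,a,$$
are $ab$ homogeneous linear equations for $(\alpha,\kappa)\in V\oplus\C$. So they have a solution $(\alpha,\kappa)\neq(0,0)$. Choose $\sigma_i\in P$ with
\begin{equation}
\label{first}
\alpha s_i+T\sigma_i=\kappa Ts_i.
\end{equation}
For $\e\in\C$ the character $\chi_{\beta+\e\alpha}$ is still trivial on the $\gamma_j$, and
$$T_{\beta+\e\alpha}(s_i+\e\sigma_i)=(1+\e\kappa)Ts_i+\e^2\alpha\sigma_i.$$
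The sections $s_i+\e\sigma_i$ have Gram matrix $I+|\e|^2(\langle\sigma_i,\sigma_j\rangle)$, and their images have Gram matrix $\operatorname{diag}(\lambda_i)+O(|\e|)$. Using their span in (\ref{var}), and setting $c=\sum\langle\alpha\sigma_i,Ts_i\rangle$, we get
$$
\mu(\beta)\leq\mu(\beta+\e\alpha)\leq|1+\e\kappa|^2\mu(\beta)+2\re(c\e^2)-|\e|^2\sum_i\lambda_i\|\sigma_i\|^2+O(|\e|^3).
$$
The first-order term gives $\kappa=0$, whence $\alpha\neq0$. Now let $\e\to0$ along a ray on which $\re(c\e^2)\leq0$. The second-order term gives $\sum\lambda_i\|\sigma_i\|^2=0$, so $\sigma_a=0$. By (\ref{first}), $\alpha s_a=0$. But $\alpha$ has only finitely many zeros and $\|s_a\|=1$, a contradiction. Hence $\mu(\beta)=0$.
\end{proof}

\section{From surfaces to graphs}
\label{limsec}

\begin{nota}{\it Plumbing.}
Let $\G$ be a graph of genus $g$. For each vertex $v$ take a sphere $\C\cup\{\infty_v\}$ with coordinate $z$. On it mark points $p_e\in\C$, one for each oriented edge with $e^-=v$, at mutual distance at least $3$. Put $z_e:=z-p_e$.

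For $0<t<1$, remove the discs $|z_e|\leq t$, and glue the annulus $t<|z_e|<1$ to the annulus $t<|z_{\ov e}|<1$ by
$$z_ez_{\ov e}=t.$$
The result is a compact Riemann surface $X_t$ of genus $g$. A divisor on $\G$ is regarded as a divisor on $X_t$ through $v\mapsto\infty_v$. The homology classes $\gamma_e$ of the counterclockwise circles $|z_e|=1$ satisfy
\begin{equation}
\label{rel}
\gamma_{\ov e}=-\gamma_e,\qquad\sum_{e^-=v}\gamma_e=0.
\end{equation}
\end{nota}

\begin{prop}
\label{limit}
Let $D\in\Div(\G)$ have degree $d$, and let $C_1,\dots,C_k$ be oriented cycles of $\G$, with $0\leq k\leq\rho^r_d(g)$. Then there is a $1$-form $x$, with $x(C_j)\in\Z$ for all $j$, such that $(D,x)$ has rank at least $r$.
\end{prop}

\begin{proof}
By Proposition~\ref{surface}, each $X_t$ has a character $\chi_t$, trivial on the $k$ classes $\sum_{e\in C_j}\gamma_e$, with $\dim H^0(D,\chi_t)\geq r+1$. There is a $1$-form $x_t$ with
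$$\chi_t(\gamma_e)=\exp(2\pi i\,x_t(e)),\qquad\sum_{e^-=v}x_t(e)=0,\qquad|x_t(e)|\leq g.$$
Indeed, off a spanning tree choose values in $(-1,1)$ satisfying the first condition, and extend them to the tree by the second. Then $x_t$ is a combination of the $g$ fundamental cycles, which gives the bound, and (\ref{rel}) gives the first condition on the tree. Let $t\to0$ along a sequence for which $x_t$ has a limit $x$. Since $x_t(C_j)\in\Z$, also $x(C_j)\in\Z$.

Fix an effective $E\in\Div(\G)$ of degree $r$, put $A=D-E$, and pick $0\neq s_t\in H^0(A,\chi_t)$. Define $h_t:V(\G)\to\R$ by
$$t^{-h_t(v)}=\max_{e^-=v}\ \max_{|z_e|=1}|s_t|.$$
Scale $s_t$ so that $\max h_t=0$. Along a subsequence, $h_t$ converges to a function $h$ with values in $[-\infty,0]$ and maximum $0$. We prove that $h$ is finite and satisfies (\ref{eff}).

Let $v$ be a vertex with $h(v)$ finite. On its sphere, outside the discs $|z_e|\leq t$, consider
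$$F_t:=t^{h_t(v)}\,s_t\prod_{e^-=v}z_e^{-x_t(e)}.$$
By the choice of $x_t$ this function is single-valued. It is holomorphic away from $\infty_v$, where its pole order is at most $A(v)$ (a zero counts as a pole of negative order).

Each product $\prod_{e'\neq e}|z_{e'}|^{-x_t(e')}$ lies between $1/K$ and $K$ on the disc $|z_e|\leq1$, for a constant $K$ independent of $t$. So the maximum of $|F_t|$ on the union of the circles $|z_e|=1$ lies between $1/K$ and $K$. Next, $\log|s_t|$ is subharmonic on the annulus bounded by $|z_e|=1$ and $|z_{\ov e}|=1$. The bound $|s_t|\leq t^{-h_t(v)}|z_e|^{-\nabla h_t(e)}$ holds on these two circles, hence between them. Thus
\begin{equation}
\label{bound}
|F_t|\leq K|z_e|^{-x_t(e)-\nabla h_t(e)}\qquad\text{for }t<|z_e|\leq1.
\end{equation}
Here $\nabla h_t(e)\leq-h_t(v)$ is bounded above. Finally, fix one $e$ with $e^-=v$. Outside the unit discs, $z_e^{-A(v)}F_t$ is bounded independently of $t$, by the maximum principle.

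By Montel's theorem, a subsequence of $F_t$ converges locally uniformly on $\C\smallsetminus\{p_e: e^-=v\}$ to a holomorphic function $F$. The lower bound on the unit circles shows that $F\neq0$. If $h(e^+)=-\infty$ for some $e$ leaving $v$, then (\ref{bound}) would force $F=0$ on $0<|z_e|<1$, hence everywhere. So $h$ is finite at all neighbors of $v$. As $\G$ is connected, $h$ is finite everywhere, and the above applies to every $v$.

Passing to the limit in our bounds, $F$ is a rational function. Its pole order is at most $\fl{x(e)+\nabla h(e)}$ at $p_e$, at most $A(v)$ at $\infty_v$, and at most $0$ elsewhere. The pole orders of a non-zero rational function add up to $0$, so
$$A(v)+\sum_{e^-=v}\fl{x(e)+\nabla h(e)}\geq0.$$
This is (\ref{eff}).
\end{proof}

\section{On the existence of special divisors on graphs}
\label{BNsec}

Loops are now allowed. Let $W^r_d(\G)$ be the set of divisor classes on $\G$ of degree $d$ and rank at least $r$. The statement of \cite[Thm. 6.3]{cap} is the following.

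\begin{conj}[Baker]
\label{conj}
If $\rho^r_d(g)\geq0$, then $W^r_d(\G)\neq\emptyset$ for all graphs $\G$ of genus $g$.
\end{conj}

Here is the part of it which the argument of \cite{cap} does establish, first proved in \cite[Thm. 3.12]{baker}.

\begin{thm}[Existence up to refinement]
\label{ref}
Let $\G$ be a graph of genus $g$. If $\rho^r_d(g)\geq0$, then $W^r_d(\G^{(n)})\neq\emptyset$ for some $n\geq0$.
\end{thm}

\begin{proof}
Replacing $\G$ by $\G^{(1)}$, we may assume that there are no loops. Apply Proposition~\ref{limit} with $k=0$ to any divisor of degree $d$, and then Lemma~\ref{rational}.
\end{proof}

To avoid refining we must round the $1$-form $x$ to an integer-valued one. Recall that the {\it blocks} of a loopless graph are its maximal connected subgraphs without a cut vertex. Each edge and each cycle lies in exactly one block, and the genus is additive over blocks. If $w$ is a vertex of a block $B$, then $B-w$ is connected, possibly a single vertex. Put
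$$\delta(\G):=\sum_B\ \min_{w\in V(B)}g(B-w),$$
the sum being over the blocks of $\hG$.

\begin{thm}[Existence without refinement]
\label{noref}
Let $\G$ be a graph of genus $g$. If $\rho^r_d(g)\geq\delta(\G)$, then $W^r_d(\G)\neq\emptyset$.
\end{thm}

\begin{proof}
By Lemma~\ref{looplemma} we may assume that $\G$ has no loops. In each block $B$ choose a vertex $w_B$ attaining the minimum, and delete all but one of the edges of $B$ at $w_B$. What is left of $\G$ is a connected spanning subgraph $\G_0$ of genus $\delta(\G)$.

Fix a spanning tree of $\G_0$, and apply Proposition~\ref{limit} to any $D$ of degree $d$ and the $\delta(\G)$ fundamental cycles of $\G_0$. Adding a gradient to the resulting $x$ affects neither conclusion, so we may assume that $x$ vanishes on the tree. Then $x$ is integer-valued on $\G_0$.

Define an integer-valued $1$-form $y$ as follows. If $e$ lies in the block $B$ and $e^-=w_B$, put $y(e)=-y(\ov e)=\fl{x(e)}$. On all other edges put $y=x$. An oriented cycle $C$ in $B$ either misses $w_B$, or leaves it once and enters it once. In the second case the two rounding errors lie in $(-1,0]$ and $[0,1)$. In both cases
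\begin{equation}
\label{round}
y(C)-x(C)>-1.
\end{equation}

We claim that $D+\fl y$, which has degree $d$, has rank at least $r$. Let $E$ be effective of degree $r$, take $h$ as in (\ref{eff}), and give each oriented edge the integer weight
$$c(e):=y(e)-\fl{x(e)+\nabla h(e)}.$$
We have $c(e)+c(\ov e)\geq0$. The weight of a cycle $C$ is an integer at least $y(C)-x(C)$, so it is non-negative by (\ref{round}). Hence every closed walk has non-negative weight, and we can define $f(v)\in\Z$ as the least weight of a walk from $v$ to a fixed vertex. Then $f(e^-)\leq c(e)+f(e^+)$, that is,
$$y(e)+\nabla f(e)\geq\fl{x(e)+\nabla h(e)}.$$
Summing over the edges leaving each vertex gives
$$D+\fl y-E+\dv f\geq D-E+\fl{x+\nabla h}\geq0,$$
which proves the claim.
\end{proof}

\begin{remark}
We have $\delta(\G)=0$ exactly when each block has a vertex lying on all of its cycles. So Conjecture~\ref{conj} holds for these graphs, for all $r$ and $d$. They include cactus graphs, graphs with two vertices and cones over trees, and the class is closed under subdividing edges arbitrarily and under gluing at a vertex. At the other extreme, a $2$-connected $3$-regular graph has $\delta(\G)=g-2$, and for it Theorem~\ref{noref} gives nothing beyond Riemann-Roch.
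\end{remark}

One might hope to finish by always rounding $x$, or by deforming it to an integer-valued form while keeping the rank. The next example shows that this cannot work, already when $\rho^r_d(g)=0$. It is modeled on the tricycle graphs of \cite[Sect. 4]{DSW}, for which $\rho^r_d(g)=-1$. It uses divisors on metric graphs and Dhar's burning algorithm (see \cite{luo}), and nothing above depends on it.

\begin{example}
\label{ex}
Let $\G$ consist of a vertex $v$, three triangles $a_ib_ic_i$ with $i\in\Z/3$, and the edges $vc_i$ and $b_ia_{i+1}$. Its genus is $6$, and $\rho^1_4(6)=0$. Give every edge length $1$. For $y\in(0,1)^3$ let $q_i$ be the point of $b_ia_{i+1}$ at distance $y_i$ from $b_i$, and put
$$D_y:=v+q_1+q_2+q_3.$$

Sliding the points $v,q_{i-1},q_i$ towards the $i$-th triangle at equal speed preserves the class of $D_y$. If $y_{i-1}+y_i=1$, two of them arrive at $a_i$ and $b_i$ together, and all three can go on towards $c_i$ until one reaches it. Otherwise only one arrives, say at $a_i$. A fire started at $b_i$ then burns the whole graph, so $|D_y-b_i|=\emptyset$. Hence $D_y$ has positive rank if and only if $y_{i-1}+y_i=1$ for all $i$, that is, $y=(\frac12,\frac12,\frac12)$. Call this divisor $D$.

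Since removing $q_1,q_2,q_3$ leaves the graph connected, $D-v$ is the only effective divisor in its class. This has two consequences. First, by compactness of the set of effective divisors of degree $3$, every class of positive rank close to $[D]$ is some $[D_y]$. So $[D]$ is an isolated point of $W^1_4$ of the metric graph. Second, $D$ is not equivalent to a divisor supported on $V(\G)$: otherwise, by \cite[Thm. 1.3]{HKN}, $D-v$ would be equivalent to an effective divisor supported on $V(\G)$.
\end{example}

This does not contradict Conjecture~\ref{conj}. It shows that a proof must select among the connected components of the Brill-Noether locus of the metric graph, which neither our argument nor that of \cite{cap} does.

\begin{prob}
Can the characters $\chi_t$ in the proof of Proposition~\ref{limit} always be chosen so that the limit $x$ can be deformed, keeping the rank of $(D,x)$ at least $r$, to an integer-valued $1$-form?
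\end{prob}

\begin{thebibliography}{DSW}

\bibitem[AR]{AR} S. Atanasov, D. Ranganathan: {\it A note on Brill-Noether existence for graphs of low genus.} Michigan Math. J. 67 (2018), 175--198.

\bibitem[B]{baker} M. Baker: {\it Specialization of linear systems from curves to graphs.} With an appendix by B. Conrad. Algebra Number Theory 2 (2008), 613--653.

\bibitem[BJ]{BJ} M. Baker, D. Jensen: {\it Degeneration of linear series from the tropical point of view and applications.} In: Nonarchimedean and Tropical Geometry, Springer, 2016.

\bibitem[BN]{BN} M. Baker, S. Norine: {\it Riemann-Roch and Abel-Jacobi theory on a finite graph.} Adv. Math. 215 (2007), 766--788.

\bibitem[C]{cap} L. Caporaso: {\it Algebraic and combinatorial Brill-Noether theory.} arXiv:1106.1140.

\bibitem[CM]{CM} K. Christ, Q. Ma: {\it Bounding the number of graph refinements for Brill-Noether existence.} arXiv:2304.07405.

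\bibitem[DW]{DW} G. Daskalopoulos, R. Wentworth: {\it On the Brill-Noether problem for vector bundles.} arXiv:alg-geom/9510005.

\bibitem[DSW]{DSW} J. van Dobben de Bruyn, H. Smit, M. van der Wegen: {\it Discrete and metric divisorial gonality can be different.} arXiv:2106.12568.

\bibitem[DV]{DV} J. Draisma, A. Vargas: {\it Catalan-many tropical morphisms to trees; Part I: Constructions.} J. Symbolic Comput. 104 (2021).

\bibitem[FL]{FL} W. Fulton, R. Lazarsfeld: {\it On the connectedness of degeneracy loci and special divisors.} Acta Math. 146 (1981), 271--283.

\bibitem[G]{griffiths} P. Griffiths: {\it Hermitian differential geometry, Chern classes, and positive vector bundles.} In: Global Analysis, Univ. Tokyo Press, 1969.

\bibitem[GH]{GH} P. Griffiths, J. Harris: {\it Principles of Algebraic Geometry.} Wiley, 1978.

\bibitem[HKN]{HKN} J. Hladk\'y, D. Kr\'al', S. Norine: {\it Rank of divisors on tropical curves.} J. Combin. Theory Ser. A 120 (2013), 1521--1538.

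\bibitem[K]{kempf} G. Kempf: {\it Schubert methods with an application to algebraic curves.} Publ. Math. Centrum, Amsterdam, 1971.

\bibitem[KL]{KL} S. Kleiman, D. Laksov: {\it On the existence of special divisors.} Amer. J. Math. 94 (1972), 431--436.

\bibitem[L]{luo} Y. Luo: {\it Rank-determining sets of metric graphs.} J. Combin. Theory Ser. A 118 (2011), 1775--1793.

\bibitem[M]{man} M. Manjunath: {\it Asymptotic Brill-Noether existence at the half-canonical degree: energy pairing, Cheeger inequality and covering radii.} arXiv:2607.15213.

\bibitem[P]{phan} Phan Thi Ha Duong: {\it Brill-Noether conjecture on cactus graphs.} Acta Math. Vietnam. 47 (2022).

\end{thebibliography}
\end{document}
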